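\documentclass[11pt, a4paper]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\upshape(\roman{enumi})}

\newcommand{\vareps}{\varepsilon}
\DeclareMathOperator{\Op}{Opp}
\newcommand{\dOp}{d_{\mathrm{Opp}}}

\begin{document}
\title[A short proof of non-distortion]{A short proof of non-distortion for twin building lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Caprace and R\'emy proved that twin building lattices are undistorted. We give a shorter proof, directly from the axioms of a twinning. A formula going back to Tits lifts each half of a twin building isometrically to the graph of opposite pairs, and any two vertices of that graph lie on two such lifts which meet. Neither twin apartments nor root groups are needed. An appendix extends the theorem to all lattices preserving a twinning.
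\end{abstract}

\maketitle

\section{Introduction}

\subsection{Distortion}\label{ss:distortion}
A finitely generated lattice $\Gamma$ in a compactly generated locally compact group $G$ is \textbf{undistorted} if the inclusion $\Gamma \to G$ is a quasi-isometric embedding for the word metrics. Uniform lattices always have this property. By a theorem of A.~Lubotzky, Sh.~Mozes and M.~S.~Raghunathan \cite{LMR}, so do irreducible lattices in semi-simple groups of higher rank.

This note deals with lattices in products of buildings. Let $X_+$ and $X_-$ be the halves of a locally finite twin building of finite rank. Let $G_\pm$ be a locally compact group acting strongly transitively on $X_\pm$ by type-preserving automorphisms. As usual the action is continuous and proper, so that chamber stabilizers are compact and open. A \textbf{twin building lattice} is an irreducible lattice of $G = G_+ \times G_-$ which preserves the twinning and is transitive on pairs of opposite chambers. In the work of P.-E.~Caprace and B.~R\'emy, the transitivity comes from the standing assumption that the lattice has a root group datum, see \cite{CR09} and \cite[\S 2]{CR10}. The main examples are Kac--Moody groups over sufficiently large finite fields \cite{Remy,CG}.

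\begin{thm}[Caprace--R\'emy {\cite[Theorem~1.1]{CR10}}]\label{thm:main}
If $\Gamma$ is a twin building lattice, then $\Gamma$ is finitely generated and its inclusion in $G_+ \times G_-$ is a quasi-isometric embedding.
\end{thm}

\subsection{Comparison with earlier arguments}
The problem is to join two pairs of opposite chambers by a short path consisting of opposite pairs. In \cite{CR10} this is done in two stages: the negative chamber is brought into place first, and then the positive one. We keep this itinerary. Its delicate point is that the negative chamber may have to move again during the second stage, and must come back at the end.

Caprace and R\'emy handle this by lifting a gallery recursively, one chamber at a time, while confining the companion gallery to a twin apartment \cite[Lemma~2.1]{CR10}. The endpoint is identified by the fact that each chamber of a twin apartment has exactly one opposite in it. The steps are converted into generators by a case analysis with root groups \cite[Lemma~3.1]{CR10}. The same path reappears, without root groups but still through the lifting lemma and twin apartments, in the work of P.-E.~Caprace, F.~Dahmani and V.~Guirardel on divergence \cite{CDG}. We are not aware of another proof.

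Here we lift the whole building at once. Take any apartment through a chamber $c$ and identify it with the Weyl group, with $c$ as the identity. The codistance from $c$ then becomes a map from the other half into this apartment. It preserves adjacency and sends each chamber to an opposite one. By its very definition it sends \emph{every} chamber opposite $c$ to $c$, so there is nothing to prove about endpoints. This removes the recursive lifting, the theory of twin apartments and the root groups. What remains uses only the three twinning axioms, the existence of apartments in a building, and the \v{S}varc--Milnor lemma.

These maps and their properties are not new. J.~Tits used them in his approach to extending local isometries of twin buildings \cite{Tits}, and S.~Bischof, A.~Chosson and B.~M\"uhlherr study them under the name of \emph{$\pi$-retractions} \cite[\S 5]{BCM}. Our contribution is the observation that two of them give non-distortion at once.

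\subsection{Lattices without transitivity}
The introduction of \cite{CR10} describes twin building lattices without mentioning transitivity on opposite pairs. The theorem also holds under this wider definition. Indeed, our proof only requires finitely many orbits of opposite pairs, and this is automatic.

\begin{prop}\label{prop:orbits}
A lattice of $G_+ \times G_-$ which preserves the twinning has finitely many orbits on pairs of opposite chambers. Hence it is finitely generated and undistorted.
\end{prop}

Section~\ref{sec:lifting} constructs the lifts and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}. Proposition~\ref{prop:orbits}, which these two sections do not use, is proved in Appendix~\ref{sec:orbits}.

\section{Lifting the buildings to the graph of opposite pairs}\label{sec:lifting}

Our reference for buildings is \cite{AB}. Let $(W,S)$ be the type of $X_\pm$ and let $\ell$ be its length function. We regard each half as a set of chambers, with Weyl distance $\delta$ and gallery distance $d$. Two chambers $a, a'$ are \textbf{$s$-adjacent} if $\delta(a,a') \in \{1,s\}$; the classes of this relation are the \textbf{$s$-panels}. Every chamber $c$ lies in an \textbf{apartment}, that is, a family of chambers $(c_w)_{w \in W}$ with $c_1 = c$ and $\delta(c_v,c_w) = v^{-1}w$.

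The twinning assigns a \textbf{codistance} $\delta^*(a,b) \in W$ to any two chambers $a,b$ in different halves. For $w = \delta^*(a,b)$ and $s \in S$, the axioms are:
\begin{itemize}
\item[(Tw1)] $\delta^*(b,a) = w^{-1}$;
\item[(Tw2)] if $\ell(ws) < \ell(w)$, then $\delta^*(a,b') = ws$ for every $b'$ with $\delta(b,b') = s$;
\item[(Tw3)] $\delta^*(a,b') = ws$ for some $b'$ with $\delta(b,b') = s$.
\end{itemize}
The chambers $a$ and $b$ are \textbf{opposite} if $\delta^*(a,b) = 1$.

We give $X = X_+ \times X_-$ the metric $d_X(x,y) = d(x_+,y_+) + d(x_-,y_-)$, which is the path metric of the Cartesian product of the two chamber graphs. The pairs of opposite chambers form a subset $\Op(X)$ of $X$. We make it a graph by joining two distinct pairs $x, y$ whenever, for some $s \in S$, the chambers $x_\vareps$ and $y_\vareps$ are $s$-adjacent for both signs $\vareps$. Its path metric is denoted by $\dOp$.

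\begin{lem}\label{lem:pi}
For each chamber $c \in X_\vareps$ there is a map $\pi_c \colon X_{-\vareps} \to X_\vareps$ such that:
\begin{enumerate}
\item $\pi_c(z) = c$ whenever $z$ is opposite $c$;
\item $\pi_c(z)$ is opposite $z$ for every $z$;
\item $\pi_c$ preserves $s$-adjacency for every $s \in S$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose any apartment $(c_w)_{w \in W}$ with $c_1 = c$, and set
\[
\pi_c(z) = c_w, \qquad \text{where } w = \delta^*(c,z).
\]
Assertion (i) holds by definition.

For (ii), write $w = s_1 \cdots s_n$ as a reduced word, so that $\delta^*(z,c) = s_n \cdots s_1$ by (Tw1). By (Tw2), each step along the gallery $c, c_{s_1}, c_{s_1s_2}, \dots, c_w$ deletes the last letter of the codistance from $z$. Hence $\delta^*(z,c_w) = 1$.

For (iii), let $P$ be the $s$-panel of $z$. By (Tw3), some chamber of $P$ has as its codistance from $c$ the longer of $w$ and $ws$. By (Tw2), all other chambers of $P$ have the shorter one. Hence $\pi_c(P) = \{c_w, c_{ws}\}$.
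\end{proof}

By (ii) and (iii), pairing each chamber $z$ with $\pi_c(z)$ turns a gallery of $X_{-\vareps}$ into a path of the same length in $\Op(X)$.

\section{Non-distortion}\label{sec:proof}

We first compare the two metrics on $\Op(X)$, and then pass to the groups.

\subsection{The distance between two opposite pairs}
The following estimate holds in every twin building.

\begin{prop}\label{prop:estimate}
The graph $\Op(X)$ is connected, and for all $x,y \in \Op(X)$ we have
\[
\tfrac12\, d_X(x,y) \leqslant \dOp(x,y) \leqslant 2\, d_X(x,y).
\]
\end{prop}

\begin{proof}
An edge moves each coordinate by at most $1$, which gives the first inequality.

For the second, put $m = \pi_{x_+}(y_-)$. Since $\pi_{x_+}(x_-) = x_+$, the map $z \mapsto (\pi_{x_+}(z), z)$ sends a minimal gallery from $x_-$ to $y_-$ to a path from $x$ to $(m,y_-)$. In particular $d(x_+,m) \leqslant d(x_-,y_-)$.

Both $m$ and $y_+$ are opposite $y_-$, so $\pi_{y_-}(m) = \pi_{y_-}(y_+) = y_-$. Hence the map $z \mapsto (z, \pi_{y_-}(z))$ sends a minimal gallery from $m$ to $y_+$ to a path from $(m,y_-)$ to $y$. Altogether,
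\[
\dOp(x,y) \leqslant d(x_-,y_-) + d(m,y_+) \leqslant 2\,d(x_-,y_-) + d(x_+,y_+) \leqslant 2\,d_X(x,y). \qedhere
\]
\end{proof}

\subsection{Proof of the theorem}\label{ss:proof}
We use the \v{S}varc--Milnor lemma in the following form \cite[Theorem~4.C.5]{CH}. \emph{If a locally compact group acts on a connected locally finite graph, with compact open vertex stabilizers and finitely many orbits of vertices, then it is compactly generated and its orbit maps are quasi-isometries.}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $o \in \Op(X)$. The \v{S}varc--Milnor lemma applies to $G$ acting on $X$, so $g \mapsto g.o$ is a quasi-isometry $G \to (X,d_X)$. It also applies to $\Gamma$ acting on $\Op(X)$: this graph is locally finite and connected, the action is transitive, and stabilizers are finite because $\Gamma$ is discrete. Thus $\Gamma$ is finitely generated and $\gamma \mapsto \gamma.o$ is a quasi-isometry $\Gamma \to (\Op(X),\dOp)$. These two quasi-isometries carry the inclusion $\Gamma \to G$ to the inclusion $\Op(X) \to X$, which is a bi-Lipschitz embedding by Proposition~\ref{prop:estimate}.
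\end{proof}

\subsection{Two remarks}
The argument also recovers the constants of \cite[Proposition~3.2]{CR10}. The generating set used there is $\Sigma = \{\sigma \in \Gamma : \dOp(o,\sigma.o) \leqslant 1\}$. Let $\gamma \in \Gamma$ with $\gamma.o \neq o$. By transitivity, a path from $o$ to $\gamma.o$ can be written as $\gamma_0.o, \dots, \gamma_n.o$ with $\gamma_0 = 1$ and $\gamma_n = \gamma$, and then $\gamma_{i-1}^{-1}\gamma_i \in \Sigma$ for all $i$. Conversely, a word in $\Sigma$ traces a path of at most the same length. So the word length of $\gamma$ equals $\dOp(o,\gamma.o)$, which lies between $\frac12 d_X(o,\gamma.o)$ and $2 d_X(o,\gamma.o)$.

Secondly, for $c \in X_-$ the lift $z \mapsto (z,\pi_c(z))$ is an isometric embedding of $X_+$ in $\Op(X)$. Indeed it is $1$-Lipschitz, and so is its left inverse, the first projection. Hence the whole building $X_+$, and likewise $X_-$, embeds quasi-isometrically in $\Gamma$.

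\appendix
\section{Orbits of opposite pairs}\label{sec:orbits}

Let $G$ be as in \S\ref{ss:distortion}, and let $\Gamma < G$ now be any lattice preserving the twinning. If the stabilizers in $G$ of points of $X$ are given Haar measure $1$, the covolume of $\Gamma$ is
\begin{equation}\label{eq:covolume}
\sum_{x \in \Gamma \backslash X} \frac{1}{|\Gamma_x|} < \infty.
\end{equation}
We shall bound $|\Gamma_x|$ uniformly for $x \in \Op(X)$. For thick buildings such a bound follows from Tits' rigidity theorem (see \cite{Tits} and \cite[\S 5.9]{AB}). We reproduce the standard argument, adjusted to allow thin panels.

\begin{proof}[Proof of Proposition~\ref{prop:orbits}]
Let $a,b$ be opposite chambers. The proof of Lemma~\ref{lem:pi}(iii) shows that all codistances between their $s$-panels lie in $\{1,s\}$, and that each chamber of either panel is at codistance $s$ from exactly one chamber of the other. Thus:
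\begin{equation}\label{eq:panels}
\text{non-opposition is a bijection between the $s$-panels of $a$ and $b$.}
\end{equation}
As $G_\pm$ is chamber-transitive, it follows that the size of an $s$-panel depends only on $s$.

Let $J$ be the set of those $s \in S$ for which this size is $2$, and let $W_J = \langle J \rangle$. (For thick buildings $W_J$ is trivial.) For $w \in W_J$ and any chamber $z$, there is a unique chamber $zw$ with $\delta(z,zw) = w$. By (Tw1) and (Tw3) we have $\delta^*(av,bw) = v^{-1}w$ for all $v,w \in W_J$. The pairs $(a,bw)$ therefore lie in distinct $\Gamma$-orbits. They all have the same stabilizer, so $W_J$ is finite by \eqref{eq:covolume}. Consequently the set $N(z)$ of chambers at distance at most $1$ from $zW_J$ has at most $k$ elements, for some $k$ independent of $z$.

Fix $\gamma \in \Gamma$, and call a chamber $z$ \emph{frozen} if $\gamma$ fixes $N(z)$ pointwise. Applying \eqref{eq:panels} to the opposite pairs $(aw,bw)$ with $w \in W_J$, we see that:
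\begin{equation}\label{eq:frozen}
\text{a $\gamma$-fixed chamber opposite a frozen chamber is frozen.}
\end{equation}
Suppose that $a$ and $b$ are opposite and frozen, and let $\delta(a,a') = s \in S$. We claim that $a'$ also belongs to an opposite pair of frozen chambers. If $s \in J$, take the pair $(as,bs)$. Otherwise the $s$-panel of $b$ has at least three chambers, so by \eqref{eq:panels} one of them, say $b'$, is opposite both $a$ and $a'$. The chambers $a' \in N(a)$ and $b' \in N(b)$ are fixed by $\gamma$. Hence \eqref{eq:frozen} shows first that $b'$ is frozen, and then that $a'$ is. This proves the claim. The roles of $a$ and $b$ are symmetric and buildings are connected, so $\gamma$ fixes every chamber of both halves.

Now let $x \in \Op(X)$. If $\gamma \in \Gamma_x$ acts trivially on $N(x_+)$, then $x_+$ is frozen, and so is $x_-$ by \eqref{eq:frozen}. Hence $\gamma$ lies in the kernel $K$ of the $\Gamma$-action on $X$, which is finite. This gives $|\Gamma_x| \leqslant k!\,|K|$, and \eqref{eq:covolume} implies that $\Gamma$ has finitely many orbits on $\Op(X)$. The proof in \S\ref{ss:proof} used transitivity only to apply the \v{S}varc--Milnor lemma, so it now applies to $\Gamma$.
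\end{proof}

\begin{thebibliography}{BCM23}

\bibitem[AB08]{AB}
P.~Abramenko and K.~S. Brown, \emph{Buildings: theory and applications}, Graduate Texts in Mathematics, vol.~248, Springer, 2008.

\bibitem[BCM23]{BCM}
S.~Bischof, A.~Chosson and B.~M\"uhlherr, \emph{On isometries of twin buildings}, arXiv:2303.18035.

\bibitem[CDG10]{CDG}
P.-E. Caprace, F.~Dahmani and V.~Guirardel, \emph{Twin building lattices do not have asymptotic cut-points}, Geom. Dedicata \textbf{147} (2010); arXiv:0910.2656.

\bibitem[CR09]{CR09}
P.-E. Caprace and B.~R\'emy, \emph{Simplicity and superrigidity of twin building lattices}, Invent. Math. \textbf{176} (2009), 169--221.

\bibitem[CR10]{CR10}
P.-E. Caprace and B.~R\'emy, \emph{Non-distortion of twin building lattices}, Geom. Dedicata \textbf{147} (2010), 397--408. Numbering refers to the preprint \emph{On the distortion of twin building lattices}, arXiv:0908.3309.

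\bibitem[CG03]{CG}
L.~Carbone and H.~Garland, \emph{Existence of lattices in Kac--Moody groups over finite fields}, Commun. Contemp. Math. \textbf{5} (2003), 813--867.

\bibitem[CH16]{CH}
Y.~Cornulier and P.~de~la Harpe, \emph{Metric geometry of locally compact groups}, EMS Tracts in Mathematics, vol.~25, European Mathematical Society, 2016.

\bibitem[LMR00]{LMR}
A.~Lubotzky, Sh.~Mozes and M.~S. Raghunathan, \emph{The word and Riemannian metrics on lattices of semisimple groups}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{91} (2000), 5--53.

\bibitem[R\'em99]{Remy}
B.~R\'emy, \emph{Construction de r\'eseaux en th\'eorie de Kac--Moody}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{329} (1999), 475--478.

\bibitem[Tit92]{Tits}
J.~Tits, \emph{Twin buildings and groups of Kac--Moody type}, Groups, combinatorics and geometry (Durham, 1990), London Math. Soc. Lecture Note Ser., vol.~165, Cambridge Univ. Press, 1992, pp.~249--286.

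\end{thebibliography}
\end{document}
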